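# Bounding The Evidence For Anisotropic Gravitational-wave Backgrounds In Pulsar Timing Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive how much evidence for anisotropy a pulsar timing array (PTA) can collect from a Gaussian gravitational-wave background (GWB), without assuming that the anisotropy is weak. Let $P$ be the normalised distribution of power, and $H^2$ the sky average of $(\sqrt P-1)^2$. We first consider hypotheses that give each pulsar the same uncorrelated variance. For any $N$ pulsars, with any positions and noise levels, the expected log-Bayes factor per frequency bin, averaged over the orientation of the sky, is at most $(1+\pi/4)\Lambda H^2$. Here $\Lambda\le\sqrt{3N}$ depends only on the noise levels. Large uniform arrays attain $(\pi/2)\Lambda H^2$, so the bound is sharp to within 14%. We also find the limiting evidence for non-uniform arrays, and the contribution from auto-correlations when the noise is known. Finally, we determine the smallest achievable error of a sky map, over all arrays and estimators, up to constant factors. With $n$ signal-dominated bins, maps of bounded contrast can be recovered up to multipoles of order $n^{1/6}N^{1/4}$ and no further.

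## I. Introduction

Several PTAs have reported evidence for a nanohertz GWB [1]. If it comes from supermassive black-hole binaries, its power should be unevenly spread over the sky. It is therefore important to know how much an array can learn about this distribution.

Taylor and Gair [2] built the first Bayesian search for anisotropy, using the generalised correlations of Mingarelli *et al.* [3]. In simulations with 36 pulsars, a maximal dipole or quadrupole gave decisive evidence at a signal-to-noise ratio (SNR) of about 5 when the pattern was known. An SNR of 10 or more was needed when its coefficients were searched over. They also proposed positivity of the power as a physical prior.

Later studies gave harmonic-space estimators [4], a Fisher formalism [5] and empirical scaling relations [6]. Depta *et al.* [7] found numerically that errors on the higher multipoles fall at a rate between $N^{-1/2}$ and $N^{-1/4}$. The closest work to ours is that of Cusin and Pitrou [8]. They traced this slow decrease to the pulsar term, which acts as a noise and dominates above $l_\star=(3N)^{1/4}$. They also gave analytic Fisher errors averaged over pulsar positions, and showed that multipoles $l\le2$ are measured mostly through auto-correlations when the noise is known. Zaldarriaga and Sato-Polito [9] compared searches for a bright source with searches using the angular power spectrum.

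The angular resolution has also been debated. Counting pulsars suggests $l_{\max}\sim\sqrt N$ [10], whereas counting pairs suggests $l_{\max}\sim N$ [11]. Agarwal *et al.* [12] distinguished the multipoles that an array responds to from the much smaller set that it constrains well.

These results rest on Fisher matrices, counting arguments or simulations. They do not give the Bayes factor for a general sky, nor say what a different array or estimator could achieve. Here we prove a ceiling on the evidence for every finite array, find the limiting evidence for every bounded sky, and obtain matching upper and lower bounds on the error of a map. The scale $l_\star$, and the Fisher scaling it implies for uniform arrays, belong to Ref. [8].

Section II motivates the results. Sections III and IV set up the correlations and the Bayes factor, and Sec. V derives the ceiling and the limit. In Sec. VI we treat dipole, quadrupole and arbitrary skies, and we conclude in Sec. VII. Two longer proofs are in the appendices.

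## II. The expected level of evidence

This section is heuristic, and no proof depends on it. The Earth term has an angular spectrum falling as $l^{-4}$, while pulsar terms and noise form a white floor. In a patch with relative power $P$ and relative pulsar density $\rho$, the ratio of the two is about $\rho P\Lambda^2/l^4$, with $\Lambda$ defined below. Treating the modes as independent, the patch contributes

$$\int_0^\infty 2l\,dl\,\ln\!\left(1+\frac{\rho P\Lambda^2}{l^4}\right)=\pi\Lambda\sqrt{\rho P}\tag{1}$$

to the log-determinant of the covariance, per unit sky fraction. The expected log-Bayes factor is the gap between this function and its tangent at $P=1$, namely $(\pi/2)\Lambda\sqrt\rho\,(\sqrt P-1)^2$.

The same square-root law governs the estimation of volatility from noisy prices [13], which suggested our approach. Related rates hold for noisy Matérn fields [14].

## III. Correlations induced by a GWB

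### A. Covariance of the timing-residuals

Angle brackets denote sky averages, and $x$ is the direction to the source. A *sky* is an integrable function $P(x)\ge0$ with $\langle P\rangle=1$. This is the physical prior of Ref. [2], without a band limit.

For a pulsar in direction $p$, we collect the antenna patterns into $\phi_p=\sqrt{3/2}\,(F^+,F^\times)$. We regard this as a trace-free symmetric tensor field on the sphere, and write $\phi_a$ for pulsar $a$.

We use the standard model of an unpolarised Gaussian GWB with uncorrelated pulsar terms [2, 3, 7]. The data are $n$ independent frequency bins. Each is a zero-mean circular complex Gaussian vector $d$ whose covariance, in units of the GWB power in that bin, is

$$C_{ab}=\Gamma_{ab}[P]+\delta_{ab}D_a,\qquad \Gamma_{ab}[P]=\langle P\,\phi_a\cdot\phi_b\rangle .\tag{2}$$

The uncorrelated variance $D_a=\Gamma_{aa}[P]+\sigma_a^2$ is the sum of the pulsar term and the noise. Since

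$$\Gamma_{aa}[P]=\tfrac38\left\langle(1+x\cdot p_a)^2P\right\rangle,\tag{3}$$

the pulsar term depends only on multipoles $l\le2$, and equals $1/2$ for an isotropic sky. Using the $D_a$ of the isotropic hypothesis, we define

$$w_a=1/D_a\le2,\qquad W=\sum_aw_a,\qquad \Lambda=\sqrt{3W/2}\le\sqrt{3N}.\tag{4}$$

Unless stated otherwise, formulae refer to one bin. Expected log-likelihood ratios add over bins.

### B. Angular structure of the response

We normalise the real harmonics by $\langle Y_{lm}^2\rangle=1$, and set $v_l=(l-1)l(l+1)(l+2)$. With $\mathring\nabla^2$ the trace-free Hessian, the orthonormal gradient harmonics are $Y^G_{lm}=\sqrt{2/v_l}\,\mathring\nabla^2Y_{lm}$. The response contains only these modes [15]:

$$\phi_p=\sum_{l\ge2}\sum_m\sqrt{\lambda_l}\,Y_{lm}(p)\,Y^G_{lm},\qquad \lambda_l=\frac{3}{2v_l}.\tag{5}$$

An array is described by two operators on tensor fields,

$$K=\sum_aw_a\,\phi_a\phi_a^T,\qquad Q=q(K),\qquad q(k)=\frac{k}{1+k}.\tag{6}$$

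Let $\Pi_J$ project onto the gradient modes with $l<J$, where $J\ge2$. Its rank is $J^2-4$. The addition theorem and a telescoping sum give

$$\operatorname{tr}(1-\Pi_J)K=W\sum_{l\ge J}(2l+1)\lambda_l=\frac{\Lambda^2}{J^2-1}.\tag{7}$$

This holds wherever the pulsars lie, and also for a continuous distribution of weights.

## IV. Bayesian inference

Let $B$ be the likelihood ratio of the sky $P$ against isotropy, and let $\mathcal E[P]$ be the expectation of $\ln B$ when $P$ is true. This is a Kullback–Leibler (KL) divergence, and it limits all searches:

- By Gibbs' inequality, marginalising over any prior on the sky gives an expected log-Bayes factor of at most $\mathcal E$.
- A test with false-alarm probability $\alpha$ and detection probability $\beta$ obeys $\beta\ln(1/\alpha)\le\mathcal E+\ln2$.
- Discarding data, as in timing-model marginalisation, cannot increase $\mathcal E$.

Suppose the uncorrelated variances are $D_a$ under isotropy and $r_aD_a$ under $P$. We call the comparison *matched* if all $r_a=1$. This is automatic when $P$ has no dipole or quadrupole. For other skies, a test that allows each pulsar its own unknown noise must reject the matched isotropic model, provided the true uncorrelated variances are at least $1/2$.

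Treating $P$ as a multiplication operator, we define

$$\Phi(P,K)=\ln\det\left(1+P^{1/2}KP^{1/2}\right).\tag{8}$$

This is increasing, concave and subadditive in each argument. Sylvester's identity gives $\ln\det C=\sum_a\ln D_a+\Phi(P,K)$ for the covariance (2).

Write $K_g$ for $K$ with weights $g_aw_a$, and $\kappa(r)=r-1-\ln r$. The Gaussian KL formula and the Woodbury identity then give

$$\mathcal E=\sum_a\kappa(r_a)+\operatorname{tr}Q(P-1)-\operatorname{tr}(1+K)^{-1}K_{r-1}+\Phi(1,K)-\Phi(P,K_{1/r}).\tag{9}$$

We also need to compare two skies $P,P'\ge c$ with the same $D_a$, where $0<c\le1$. Along the segment joining their covariances,

$$\mathrm{KL}=\int_0^1(1-t)\operatorname{tr}(C_t^{-1}\delta C)^2\,dt .$$

Here $C_t\ge c\,C_0^{\rm iso}$, where $C_0^{\rm iso}$ is the isotropic covariance. Hence

$$\mathrm{KL}(P\|P')\le\frac{S(P-P')^2}{2c^2},\qquad S(u)^2\equiv\operatorname{tr}(QuQu)\le\operatorname{tr}Qu^2.\tag{10}$$

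## V. Analysis of the likelihood

### A. Counting the modes of an arbitrary array

Let $k_i$ be the eigenvalues of $K$, and let $s>0$. The operator $\min(K,s)$ is bounded above by both $s$ and $K$, so Eq. (7) gives

$$\sum_i\min(k_i,s)\le s(J^2-4)+\frac{\Lambda^2}{J^2-1}.$$

With $y=\Lambda/\sqrt s$ and $z=J^2-1$, the right side is $2\Lambda\sqrt s+s[(y-z)^2-3z]/z$. Choose $J\ge2$ so that $z$ is closest to $y$. Then $|y-z|\le\max(3,J+\tfrac12)\le\sqrt{3z}$, and therefore

$$\sum_i\min(k_i,s)\le2\Lambda\sqrt s=\int_0^\infty\min(\Lambda^2/z^2,s)\,dz.\tag{11}$$

Now let $\psi$ be concave and increasing, with $\psi(0)=0$, finite slope at zero and vanishing slope at infinity. Then $\psi(k)=\int_0^\infty\min(k,s)[-\psi''(s)]\,ds$, so

$$\operatorname{tr}\psi(K)\le\int_0^\infty\psi(\Lambda^2/z^2)\,dz.\tag{12}$$

We apply this to $q$, to $\ln(1+k)$, and to the concave majorant of $q^2$, which is $k/4$ for $k\le1$ and $q(k)^2$ for $k\ge1$. This gives

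$$\operatorname{tr}Q\le\frac\pi2\Lambda,\qquad\Phi(1,K)\le\pi\Lambda,\qquad\operatorname{tr}Q^2\le\left(\frac12+\frac\pi8\right)\Lambda.\tag{13}$$

### B. A ceiling on the evidence

The operators $P$ and $K$ do not commute. We handle this with an inequality of Berezin–Lieb type. If $e_i$ are the normalised eigenfields of $K$, then

$$\Phi(P,K)\ge\sum_i\left\langle|e_i|^2\ln(1+k_iP)\right\rangle.\tag{14}$$

To prove it, take $P$ bounded. Put $M_s=\min(K,s)$, and let $E_s$ project onto the eigenfields with $k_i>s$. Since $M_s\le s$,

$$\frac{d}{ds}\Phi(P,M_s)=\operatorname{tr}\!\left[E_sP^{1/2}\left(1+P^{1/2}M_sP^{1/2}\right)^{-1}P^{1/2}\right]\ge\operatorname{tr}\!\left[E_s\frac{P}{1+sP}\right].$$

Integrating over $s>0$ gives Eq. (14). Monotone convergence extends it to integrable $P$.

An overline will denote the average over all rotations of the sky, with the array held fixed. This replaces any function of $P(x)$ by its sky average. For a matched comparison, Eqs. (9) and (14) give $\overline{\mathcal E}\le\sum_i\langle G(P,k_i)\rangle$, where

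$$G(z,k)=(z-1)q(k)-\ln\frac{1+zk}{1+k}=\int_1^z\frac{z-s}{s^2}\,q(sk)^2\,ds.\tag{15}$$

The second form is Taylor's formula about $z=1$. Its weight is positive on either side of $z=1$, once the direction of integration is included.

Applying Eq. (13) to $sK$ gives $\sum_iq(sk_i)^2\le(\tfrac12+\tfrac\pi8)\Lambda\sqrt s$. The remaining integral is

$$\int_1^z(z-s)s^{-3/2}\,ds=2(\sqrt z-1)^2 .$$

Separately, $\operatorname{tr}Q(P-1)$ averages to zero and $\Phi\ge0$, so $\overline{\mathcal E}\le\Phi(1,K)\le\pi\Lambda$. We have proved the following.

**Result 1.** *For every finite array and every sky, the matched comparison satisfies*

$$\overline{\mathcal E}\le\Lambda\min\left\{\left(1+\frac\pi4\right)H^2,\ \pi\right\},\qquad H^2\equiv\left\langle(\sqrt P-1)^2\right\rangle.\tag{16}$$

The quantity $H$ is the Hellinger distance between the sky and isotropy. If the matched $D_a$ change with orientation, any fixed lower bounds on them may be used in $\Lambda$. This is because adding the same noise under both hypotheses cannot increase $\mathcal E$.

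The result extends to known noise. Choose $0<\vartheta<1$ below every $r_a$, for all orientations. Split the data into the Earth term plus noise of variance $\vartheta D_a$, and an independent remainder. Observing both pieces is at least as informative as observing their sum, so

$$\overline{\mathcal E}\le\frac{1+\pi/4}{\sqrt\vartheta}\,\Lambda H^2+\sum_a\overline{\kappa\!\left(\frac{r_a-\vartheta}{1-\vartheta}\right)}.\tag{17}$$

### C. Large arrays

Let the pairs $(p_a,w_a)$ be independent draws from a fixed distribution. Let $\rho$ be the weighted density of pulsars, defined by $\mathbb E[w\,g(p)]=\mathbb E[w]\,\langle\rho g\rangle$. It may vanish on part of the sky. Appendix A proves that, for bounded functions $P\ge0$ and $g>0$,

$$\Phi(P,K_g)/\Lambda\to\pi\left\langle\sqrt{\rho gP}\right\rangle\tag{18}$$

in probability as $N\to\infty$.

Suppose that $r_a=r(p_a)$, with $r$ continuous and positive. The two traces in Eq. (9) are the derivatives at $t=0$ of the concave functions $\Phi(1+t(P-1),K)$ and $\Phi(1,K_{1+t(r-1)})$. Such a derivative lies between the left and right difference quotients, so Eq. (18) may be differentiated.

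Divided by $\Lambda$, the traces therefore tend to $\frac\pi2\langle\sqrt\rho(P-1)\rangle$ and $\frac\pi2\langle\sqrt\rho(r-1)\rangle$. Substituting in Eq. (9) gives our second result.

**Result 2.** *For every bounded sky, in probability over the array,*

$$\mathcal E=\sum_a\kappa(r_a)+\frac\pi2\Lambda\left\langle\sqrt\rho\left(2+P-r-2\sqrt{P/r}\right)\right\rangle+o(\sqrt N).\tag{19}$$

*For a matched comparison, the realised log-Bayes factor obeys*

$$\frac{\ln B}{\Lambda}\to\frac\pi2\left\langle\sqrt\rho\,(\sqrt P-1)^2\right\rangle\quad\text{in probability.}\tag{20}$$

The last statement follows because the variance of $\ln B$ is $S(P-1)^2$, which is $O(\Lambda)$ by Eqs. (10) and (13).

For $\rho=1$ the limit is $(\pi/2)H^2$. The coefficient in Result 1 exceeds this by the factor $\tfrac12+\tfrac2\pi\approx1.137$. Thus, on average over orientations, no array of the same total weight beats the uniform limit by more than 14%.

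The pattern need not be known in advance. Suppose that $P\ge2c>0$, and that a fixed prior gives positive mass to each set $U_\delta=\{P':|P'-P|\le\delta\}$. For $\delta\le c$, Jensen's inequality and Eqs. (10) and (13) give

$$\mathcal E\ \ge\ \mathbb E\ln B_{\rm search}\ \ge\ \mathcal E+\ln\Pr(U_\delta)-\frac{\pi\delta^2\Lambda}{4c^2}$$

for the matched comparison. Letting $N\to\infty$ and then $\delta\to0$ shows that the search has the same leading expected evidence.

## VI. Results

All numbers below are evaluations of the preceding formulae. Table I covers the two maximal skies of Ref. [2]. Its last column compares Eq. (20) with its quadratic, or Fisher, approximation $(\pi/8)\Lambda\langle(P-1)^2\rangle$.

**Table I.** Evidence per bin in a matched comparison.

| Sky | $H^2$ | Ceiling, any array | Limit, uniform array | Limit / Fisher |
|---|---|---|---|---|
| $1+\cos\theta$ | $2-4\sqrt2/3$ | $0.205\,\Lambda$ | $0.180\,\Lambda$ | 1.37 |
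| $3\cos^2\theta$ | $2-\sqrt3$ | $0.479\,\Lambda$ | $0.421\,\Lambda$ | 1.34 |

### A. Dipole anisotropy

With 36 pulsars, the ceiling for a maximal dipole is below $2.13$ per bin. On average, decisive evidence ($\ln B>4.6$) in a matched comparison therefore needs at least three bins, however the pulsars are placed and however well they are timed.

Known noise changes the scaling, as Ref. [8] found for the Fisher errors. For noiseless pulsars, Eq. (3) gives $r=1+\frac12\cos\theta$. Averaging Eq. (19) over uniform positions gives

$$\mathcal E=\left(1+\ln2-\tfrac32\ln3\right)N+0.427\sqrt N+o(\sqrt N).$$

The leading term, about $0.045N$, comes entirely from the pulsar-term variances.

### B. Quadrupole anisotropy

The maximal quadrupole gives 2.34 times the matched evidence of the maximal dipole. Its ceiling for 36 pulsars is below $4.98$ per bin. Auto-correlations help much less here. For noiseless pulsars $r=1+(3\cos^2\theta-1)/10$, and the extensive term is only about $0.004N$.

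### C. Arbitrary anisotropy

#### 1. Evidence for a physical sky

Since $H^2=2(1-\langle\sqrt P\rangle)$, the limiting matched evidence for a uniform array depends on the sky only through the monopole of $\sqrt P$. This gives a statistical meaning to the square-root parametrisation, which was introduced to enforce positivity [16].

If a fraction $1-\eta$ of the power is isotropic, then $H^2\le2(1-\sqrt{1-\eta})$, however the rest is arranged. The quadratic approximation instead diverges as that remainder is concentrated into a small spot.

For a known pattern, the Cauchy–Schwarz inequality shows that Eq. (20) is maximised by $\rho\propto(\sqrt P-1)^4$. The limiting evidence is then $(\pi/2)\Lambda\langle(\sqrt P-1)^4\rangle^{1/2}$.

We can also bound the growth with SNR. For identical pulsars with white noise and a GWB of spectral index $13/3$, write $\sigma^2=\frac12(\nu/\nu_c)^{13/3}$ in bin $\nu$. Then

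$$\sum_\nu\Lambda_\nu\le\sqrt{3N}\,\nu_c\int_0^\infty\frac{dz}{\sqrt{1+z^{13/3}}}\approx1.72\,\nu_c\sqrt{3N}.\tag{21}$$

At fixed span and cadence, $\nu_c\propto\mathrm{SNR}^{6/13}$ in the convention of Ref. [2]. The ceiling therefore scales as $N^{1/2}\,\mathrm{SNR}^{6/13}$.

Finally, draw the sky from any statistically isotropic ensemble, with the $D_a$ fixed. The mutual information between sky and data is at most the ensemble mean of $\mathcal E$. By Result 1, it is at most $\pi n\sqrt{3N}$ nats, although the array has $N(N-1)/2$ pairs.

#### 2. Angular resolution

For $L\ge3$, let $\mathcal S_L$ be the set of skies $1+u$, where $|u|\le\frac12$ and $u$ contains only multipoles $3\le l\le L$. These skies all have the same pulsar terms, so the noise may be taken as known.

Consider $N$ pulsars with a common variance $D$ in each of $n$ bins. The smallest achievable error is

$$\mathcal R=\inf_{\text{positions}}\ \inf_{\hat P}\ \sup_{P\in\mathcal S_L}\mathbb E\left\langle(\hat P-P)^2\right\rangle,$$

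where $\hat P$ ranges over all estimators. We write $\lesssim$ and $\asymp$ for bounds that hold up to absolute constants. Appendix B proves the following.

**Result 3.** *If $W=N/D\ge1$ and $n\le N^{3/2}$, then*

$$\mathcal R\asymp\min\left\{1,\ \frac{L^2}{nW^{1/2}}+\frac{L^6}{nW^{3/2}}\right\}.\tag{22}$$

*The lower bound also holds for unequal pulsar weights and for every $n$.*

The error tends to zero if and only if $L/(n^{1/6}W^{1/4})\to0$. Since $W\le2N$, the resolution is at best

$$l_{\max}\asymp n^{1/6}N^{1/4}.\tag{23}$$

Doubling it takes 16 times as many pulsars, or 64 times as many signal-dominated bins. Reaching even $l_{\max}\sim\sqrt N$ requires $n\sim N^{3/2}$.

This is consistent with the rank count of Ref. [11], which describes what unlimited data could identify. It is also consistent with keeping higher multipoles in a fit to control leakage [12]. It does not limit the localisation of a bright point source, which lies outside $\mathcal S_L$.

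## VII. Conclusions

The evidence for anisotropy studied through simulations in Ref. [2] obeys a simple law. Apart from the auto-correlation term, it is set by the squared Hellinger distance from isotropy and grows as $\sqrt N$. The same expression, with a constant 14% larger, bounds every finite array. The resolution of a map grows only as $n^{1/6}N^{1/4}$, and no placement of pulsars or choice of estimator improves these exponents.

These conclusions hold within the model of Eq. (2). They do not cover non-Gaussian source statistics, or analyses that use pulsar distances to recover the pulsar terms coherently. The ceiling is an average over orientations, and a favourably oriented sky can exceed it. Result 2 and the estimator in Result 3 assume a known spectrum and known $D_a$.

We have not bounded the remainder in Result 2 at present array sizes, nor evaluated the constants in Result 3. Whether $1+\pi/4$ can be lowered to $\pi/2$ in Result 1 remains open.

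## Appendix A: The limit of the determinant

We prove Eq. (18), absorbing $g$ into the weights.

**Continuous arrays.** Let $\tilde K_\rho=W\langle\rho(p)\,\phi_p\phi_p^T\rangle_p$, with $W=N\,\mathbb Ew$. Define $T$ by $(Th)(p)=\langle\phi_p\cdot h\rangle$. By Eq. (5),

$$T^*=\sqrt3\,\mathring\nabla^2[\Delta(\Delta+2)]^{-1},$$

with the inverse set to zero for $l\le1$. The nonzero eigenvalues of $P^{1/2}\tilde K_\rho P^{1/2}/W$ are those of $\rho^{1/2}TPT^*\rho^{1/2}$. For smooth positive $P$ and $\rho$, this is a non-negative classical pseudodifferential operator of order $-4$, with principal symbol $\frac32\rho P|\xi|^{-4}$.

We use the Weyl law of Birman and Solomyak [17]. For such an operator on a closed surface, the number of eigenvalues above $t$ is asymptotic, as $t\to0$, to $(2\pi)^{-2}$ times the phase-space volume on which the symbol exceeds $t$.

Here that number is $(3/2t)^{1/2}\langle\sqrt{\rho P}\rangle$. The $j$th eigenvalue is thus asymptotic to $\frac32\langle\sqrt{\rho P}\rangle^2j^{-2}$. Since $\sum_j\ln(1+z^2/j^2)\sim\pi z$, we obtain $\Phi(P,\tilde K_\rho)/\Lambda\to\pi\langle\sqrt{\rho P}\rangle$.

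**Removing smoothness.** By subadditivity and Eq. (13), replacing $\rho$ by $\rho'$ changes $\Phi$ by at most

$$\pi\Lambda\left(\|P\|_\infty\langle|\rho-\rho'|\rangle\right)^{1/2}.$$

Next, replacing $P$ by $P'$ changes it by at most $\Phi(|P-P'|,\|\rho'\|_\infty\tilde K_1)$. The operator $\tilde K_1$ is rotation invariant. By concavity, averaging the first argument over rotations can only increase this quantity, so it is at most

$$\pi\Lambda\left(\|\rho'\|_\infty\langle|P-P'|\rangle\right)^{1/2}.$$

The proposed limit has the same continuity. Choosing first $\rho'$ and then $P'$ smooth and positive extends the result to integrable $\rho$ and bounded $P$.

**Discrete arrays.** We use a standard leave-one-out argument. Put

$$\xi_a=\sqrt{w_a}\,P^{1/2}\phi_a,\qquad X=\sum_a\xi_a\xi_a^T,\qquad\tilde X=\mathbb EX=N\Sigma .$$

The map $p\mapsto\phi_p$ is continuous in $L^2$, so $\xi_a$ lies almost surely in a fixed compact subset of $(\ker\Sigma)^\perp$. On that subspace $(1+N\Sigma)^{-1}\to0$ strongly, and hence uniformly on compact sets. Therefore

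$$\epsilon_N\equiv\operatorname{ess\,sup}\ \xi_a^T(1+\tilde X)^{-1}\xi_a\to0 .$$

Let $X_{-a}$ omit pulsar $a$, and take $0<t\le1$. The Sherman–Morrison formula gives

$$\operatorname{tr}q(tX)=\sum_a\frac{s_a}{1+s_a},\qquad s_a=\xi_a^T(t^{-1}+X_{-a})^{-1}\xi_a .$$

The reciprocal $1/s_a$ is the minimum of $h^T(t^{-1}+X_{-a})h$ subject to $h^T\xi_a=1$. It is thus concave and increasing in $X_{-a}$. Hence $\mathbb E[1/s_a\,|\,\xi_a]\le1/\tilde s_a$, where $\tilde s_a=\xi_a^T(t^{-1}+\tilde X)^{-1}\xi_a\le\epsilon_N$.

A second use of Jensen's inequality gives $\mathbb E\operatorname{tr}q(tX)\ge\operatorname{tr}q(t\tilde X)/(1+\epsilon_N)$. Integrating against $dt/t$, we find

$$\mathbb E\Phi\ge\frac{\tilde\Phi}{1+\epsilon_N},\qquad\Phi=\ln\det(1+X),\qquad\tilde\Phi=\ln\det(1+\tilde X).$$

Concavity also gives $\Phi\le\tilde\Phi+Z$, where $Z=\operatorname{tr}(1+\tilde X)^{-1}(X-\tilde X)$. This has zero mean and variance at most $\epsilon_N\operatorname{tr}q(\tilde X)\le\epsilon_N\tilde\Phi$. The non-negative gap $\tilde\Phi+Z-\Phi$ has mean at most $\epsilon_N\tilde\Phi$. Thus

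$$\mathbb E|\Phi-\tilde\Phi|\le\epsilon_N\tilde\Phi+(\epsilon_N\tilde\Phi)^{1/2}=o(\sqrt N).$$

Finally, $\sum_aw_a/(N\,\mathbb Ew)\to1$ by the law of large numbers. This proves Eq. (18).

## Appendix B: The error of a sky map

Both bounds use the following localisation theorem [18]. Let $\chi$ be smooth, compactly supported and constant near zero, and let $\mathsf P_l$ be the Legendre polynomials. Then, with a constant depending only on $\chi$,

$$\Big|\sum_l\chi(l/s)(2l+1)\mathsf P_l(\cos\theta)\Big|\lesssim s^2(1+s\theta)^{-3}.\tag{B1}$$

### 1. Lower bound

**Sensitivity to fine patterns.** Let $\Psi(x)$ be the $N\times2$ matrix whose rows are the responses whitened by $(C_0^{\rm iso})^{-1/2}$. Using Frobenius norms,

$$S(b)=\|\langle b\,\Psi\Psi^T\rangle\|,\qquad\langle\|\Psi\|^2\rangle=\operatorname{tr}Q .$$

Let $\Psi_<$ be obtained by applying $\Pi_J$ to each row. Since $Q\le K$, Eq. (7) gives $\langle\|\Psi-\Psi_<\|^2\rangle\le\Lambda^2/(J^2-1)$.

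The entries of $\Psi_<\Psi_<^T$ contain only multipoles up to $2J-2$. If $b$ contains only higher ones, we may subtract this matrix, so that

$$S(b)\le\big\langle|b|\,(\|\Psi\|+\|\Psi_<\|)\,\|\Psi-\Psi_<\|\big\rangle .$$

We average over rotations of $b$, and use the Cauchy–Schwarz inequality and Eq. (13). Together with Eq. (10), this yields

$$\overline{S(b)}\le\min\left\{\left(\frac{\pi\Lambda}{2}\langle b^2\rangle\right)^{1/2},\ \frac{\sqrt{2\pi}\,\Lambda^{3/2}\langle|b|\rangle}{\sqrt{J^2-1}}\right\}.\tag{B2}$$

**A family of skies.** Fix a smooth $\chi$ that is positive on $(2/3,1)$ and zero elsewhere. Define

$$b_j(x)=L^{-2}\sum_l\chi\!\left(\frac{l}{L+1}\right)(2l+1)\,\mathsf P_l(x\cdot x_j).$$

The $M$ centres $x_j$ form a maximal set with separations at least $A/L$, where $A$ is a large absolute constant. Then $M\asymp L^2$ and $\langle b_j^2\rangle\asymp L^{-2}$.

Equation (B1) gives $\langle|b_j|\rangle\lesssim L^{-2}$ and $\sum_j|b_j|\lesssim1$. Applied to $\chi^2$, it bounds each off-diagonal row sum of the Gram matrix by a constant times $A^{-3}L^{-2}$. For large $A$ we therefore have

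$$\Big\langle\Big(\sum_jc_jb_j\Big)^2\Big\rangle\gtrsim L^{-2}\sum_jc_j^2 .$$

We use Eq. (B2) with $J=\lfloor(L+1)/3\rfloor+1$. Some common rotation of the centres then satisfies

$$\frac1M\sum_jS(b_j)\lesssim S_*\equiv\min\left\{\Lambda^{1/2}L^{-1},\ \Lambda^{3/2}L^{-3}\right\}.$$

**Testing the signs.** For $\epsilon$ below an absolute constant, the skies $1+\epsilon\sum_j\tau_jb_j$ with $\tau_j=\pm1$ lie in $\mathcal S_L$. By Eq. (10) and Pinsker's inequality, flipping $\tau_j$ changes the distribution of the data by at most $2\sqrt n\,\epsilon S(b_j)$ in total variation.

We follow Assouad's argument [19]. Replace any estimate by the nearest sky in the family, which at most quadruples its squared error. For uniformly random signs, $\tau_j$ is then misidentified with probability at least $\frac12[1-2\sqrt n\,\epsilon S(b_j)]$. Hence

$$\mathcal R\gtrsim\epsilon^2L^{-2}\sum_j\left[1-2\sqrt n\,\epsilon S(b_j)\right].$$

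Choosing $\epsilon$ to be a small constant times $\min\{1,1/(\sqrt nS_*)\}$ gives the lower bound in Eq. (22).

### 2. Upper bound

**The array.** Bondarenko, Radchenko and Viazovska [20] proved that well-separated spherical designs exist for every large $N$. These are $N$ points, with separations $\gtrsim N^{-1/2}$, that average exactly all polynomials of degree at most some $t\asymp\sqrt N$. We place the pulsars at such points, and set

$$l_0=\max(2,\lceil W^{1/4}\rceil),\qquad J=l_0+L .$$

We may assume that $N$ is large and $3J\le t$. Otherwise $L\gtrsim\sqrt N$, so the right side of Eq. (22) is of order one and $\hat P=1$ suffices.

For a polynomial $Z$ of degree at most $s$, with $s\ge t$, we have

$$\sum_aZ(p_a)^2\lesssim s^2\langle Z^2\rangle.\tag{B3}$$

To see this, reproduce $Z$ with the kernel in Eq. (B1), taking $\chi=1$ on $[0,1]$. Then apply the Cauchy–Schwarz inequality and sum over the separated points.

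**Aliasing.** For $\alpha=(l,m)$ with $2\le l\le J$, define

$$y_\alpha=\frac{1}{N\sqrt{\lambda_\alpha}}\sum_aY_\alpha(p_a)\,d_a .$$

Exactness of the design gives $N^{-1}\sum_aY_\alpha(p_a)\phi_a=\sqrt{\lambda_\alpha}\,Y^G_\alpha+h_\alpha$, where $h_\alpha$ contains only multipoles above $t-J$.

Let $Y=\sum c_\alpha Y_\alpha$ have unit norm, so that $N^{-1}\sum_aY(p_a)^2=1$. By Eq. (B3) and duality,

$$\sum_{l\le s}\sum_m\Big[N^{-1}\sum_aY(p_a)Y_{lm}(p_a)\Big]^2\lesssim\frac{s^2}{N}.$$

We multiply by $\lambda_l\lesssim s^{-4}$ on each block $s/2<l\le s$, and sum over $s=t,2t,4t,\dots$. This gives

$$\Big\langle\Big|\sum_\alpha c_\alpha h_\alpha\Big|^2\Big\rangle\lesssim N^{-2}.\tag{B4}$$

The field $PY^G_\alpha$ has multipoles at most $L+J\le t-J$, so it is orthogonal to every $h_\beta$. Therefore

$$\mathbb E\,y_\alpha y_\beta^*=\langle P\,Y^G_\alpha\cdot Y^G_\beta\rangle+\frac{\langle P\,h_\alpha\cdot h_\beta\rangle}{\sqrt{\lambda_\alpha\lambda_\beta}}+\frac{\delta_{\alpha\beta}}{W\lambda_\alpha}.\tag{B5}$$

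Restricted to multipoles up to $j$, this matrix has operator norm $\lesssim1+j^4/W$.

**Inversion.** Let $\mathcal Au$ be the rectangular matrix $\langle u\,Y^G_\alpha\cdot Y^G_\beta\rangle$, with $l_\alpha\le l_0$ and $l_\beta\le J$. It has $\mu=(l_0+1)^2-4\ge\sqrt W$ rows. We claim that, for $u$ with multipoles $3\le l\le L$,

$$\|\mathcal Au\|^2\ge\frac{\mu}{32}\langle u^2\rangle.\tag{B6}$$

Since $\mathcal A^T\mathcal A$ commutes with rotations, we may take $u$ to have a single multipole $j$. The field $h=uY^G_{lm}$ then has multipoles at most $l+j\le J$. Integration by parts shows that its gradient part has squared norm at least $2\langle(\nabla^i\nabla^kh_{ik})^2\rangle/v_{l+j}$. Moreover,

$$\nabla^i\nabla^kh_{ik}=\mathring\nabla^2u\cdot Y^G_{lm}+2\nabla u\cdot\operatorname{div}Y^G_{lm}+\sqrt{v_l/2}\;uY_{lm}.$$

We square this and sum over $m$. The cross terms vanish by rotational invariance, because they pair fields of different spin. The first and last terms have sky averages $(2l+1)v_j\langle u^2\rangle/4$ and $(2l+1)v_l\langle u^2\rangle/2$.

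The rows of multipole $l$ therefore contribute at least

$$(2l+1)\,\frac{v_j/2+v_l}{v_{l+j}}\,\langle u^2\rangle .$$

Since $v_{l+j}\le16\max(v_l,v_j)$, summing over $l\le l_0$ proves Eq. (B6).

**The estimator.** Average $\operatorname{Re}y_\alpha y_\beta^*$ over the $n$ bins on this rectangular block, and subtract its isotropic expectation. Applying the least-squares inverse of $\mathcal A$ gives $\hat u$, and we set $\hat P=1+\hat u$.

By Wick's theorem, the variance of the block along any unit matrix is at most $1/n$ times the product of the operator norms of its row and column covariances. This is $\lesssim(1+L^4/W)/n$. There are at most $(L+1)^2$ unknowns, so Eq. (B6) bounds the total variance by

$$\mathbb E\left\langle(\hat u-\mathbb E\hat u)^2\right\rangle\lesssim\frac{L^2}{n\sqrt W}\left(1+\frac{L^4}{W}\right).$$

The only bias comes from the middle term of Eq. (B5), with $P$ replaced by $u$. By Eq. (B4), this block has operator norm $\lesssim l_0^2J^2/N^2$, and its rank is at most $\mu$. The squared bias is therefore

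$$\lesssim\frac{l_0^4J^4}{N^4}\lesssim\frac{1+L^4/W}{N^2}.$$

Since $n\sqrt W\le\sqrt2\,N^2$, this is at most a constant times the variance bound. Taking the better of this estimator and $\hat P=1$ completes the proof of Result 3.

## References

[1] G. Agazie *et al.*, Astrophys. J. Lett. **951**, L8 (2023); J. Antoniadis *et al.*, Astron. Astrophys. **678**, A50 (2023); D. J. Reardon *et al.*, Astrophys. J. Lett. **951**, L6 (2023); H. Xu *et al.*, Res. Astron. Astrophys. **23**, 075024 (2023).

[2] S. R. Taylor and J. R. Gair, Phys. Rev. D **88**, 084001 (2013).

[3] C. M. F. Mingarelli, T. Sidery, I. Mandel and A. Vecchio, Phys. Rev. D **88**, 062005 (2013).

[4] S. C. Hotinli, M. Kamionkowski and A. H. Jaffe, arXiv:1904.05348.

[5] Y. Ali-Haïmoud, T. L. Smith and C. M. F. Mingarelli, Phys. Rev. D **102**, 122005 (2020).

[6] N. Pol, S. R. Taylor and J. D. Romano, arXiv:2206.09936; T. T. Moursy *et al.*, arXiv:2608.09781.

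[7] P. F. Depta, V. Domcke, G. Franciolini and M. Pieroni, arXiv:2407.14460.

[8] G. Cusin and C. Pitrou, arXiv:2612.36940.

[9] M. Zaldarriaga and G. Sato-Polito, arXiv:2608.22164.

[10] L. Boyle and U.-L. Pen, Phys. Rev. D **86**, 124028 (2012); J. D. Romano and N. J. Cornish, Living Rev. Relativ. **20**, 2 (2017).

[11] V. Domcke, G. Franciolini and M. Pieroni, arXiv:2508.21131.

[12] D. Agarwal, J. D. Romano, Y. Ali-Haïmoud and T. L. Smith, arXiv:2602.20075.

[13] A. Gloter and J. Jacod, ESAIM Probab. Stat. **5**, 225 (2001); A. Munk and J. Schmidt-Hieber, arXiv:1002.3045; M. Reiß, arXiv:1105.2128.

[14] *Efficient estimation for Gaussian fields under infill asymptotics: a unified theory*, arXiv:2612.19977.

[15] J. Gair, J. D. Romano, S. Taylor and C. M. F. Mingarelli, Phys. Rev. D **90**, 082001 (2014).

[16] S. R. Taylor, R. van Haasteren and A. Sesana, Phys. Rev. D **102**, 084039 (2020); S. Banagiri *et al.*, Mon. Not. R. Astron. Soc. **507**, 5451 (2021).

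[17] M. Sh. Birman and M. Z. Solomyak, Vestnik Leningrad. Univ. **13**, 13 (1977); see also R. Ponge, J. Noncommut. Geom. **17**, 719 (2023).

[18] F. J. Narcowich, P. Petrushev and J. D. Ward, SIAM J. Math. Anal. **38**, 574 (2006); J. Funct. Anal. **238**, 530 (2006).

[19] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Ch. 2.

[20] A. Bondarenko, D. Radchenko and M. Viazovska, Constr. Approx. **41**, 93 (2015).
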